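\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\REV}{\mathsf{REV}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\title{Hiding the Number of Bids:\\ Collusion-Proof Transaction Fee Mechanisms for Finite Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Chung, and Wu (ITCS'23) asked what multi-party computation can do for transaction fee mechanisms (TFMs), and found two barriers that it does not remove. Under exact incentive compatibility the miners earn nothing. If the block is finite and two users can collude, the users get nothing either. Both barriers hold for Bayesian incentive compatibility, but both let the coalition know how many honest users there are.

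We show that both barriers fall when this number is hidden and Poisson distributed. For every block size $k$, we give a TFM that confirms the $k$ highest bids, never charges more than the bid, and is exactly Bayesian incentive compatible for coalitions of \emph{any} size with \emph{any} number of fake bids. If the miners collude with at most $c$ users, they can be paid a $1-O(\sqrt{c/k})$ fraction of the optimal revenue in a congested market with regular values, and we prove that this rate is optimal. For every value distribution, social welfare net of burning can be made a $1-O(\sqrt{(c+\log k)/k})$ fraction of the first best. Finally, for bounded values, truthful bidding can be made a dominant strategy at a similar cost, and we prove that a welfare loss of order $\sqrt{c/k}$ is then unavoidable.
\end{abstract}

\tableofcontents

\section{Introduction}

A transaction fee mechanism (TFM) sells the $k$ slots of a block. The miners who run it may be strategic, anyone can post bids under fresh identities, and smart contracts let participants sign binding side agreements. Following Roughgarden~\cite{Rou21} and Chung and Shi~\cite{CS23}, one therefore asks for three properties:
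\begin{itemize}
\item \emph{User incentive compatibility (UIC)}: no user gains by misreporting or by adding fake bids.
\item \emph{Miner incentive compatibility (MIC)}: the miners do not gain by deviating.
\item \emph{Side-contract-proofness (SCP)}: no coalition of miners and up to $c$ users can raise its joint utility.
\end{itemize}
Without cryptography, no non-trivial TFM for finite blocks has all three~\cite{CS23}. Shi, Chung, and Wu~\cite{SCW23} proposed the \emph{MPC-assisted model}, in which bids are sealed and a multi-party computation enforces the rules. This makes the three properties compatible for $c=1$. However, they proved that two barriers remain, even for Bayesian notions of incentive compatibility:
\begin{enumerate}
\item \emph{No revenue.} Already for $c=1$, the miners' revenue must be zero.
\item \emph{No resilience to two users.} For finite blocks and $c\ge2$, the users' utility must be zero too.
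\end{enumerate}
Wu, Shi, and Chung~\cite{WSC24} obtained positive revenue by assuming a known lower bound $h$ on the number of honest users. Their exactly incentive compatible mechanism for finite blocks needs $c=1$ and a coalition that posts $O(\sqrt{h/\log h})$ bids, and they showed that the second barrier persists in their model. Recent work takes this barrier as given and replaces SCP by other guarantees~\cite{ZPW26}. This leaves the following question:
\begin{itemize}
\item[] \emph{Can cryptography give a finite-block TFM that exactly resists large coalitions, allocates the block efficiently, and pays the miners?}
\end{itemize}

The Bayesian definitions of~\cite{SCW23,WSC24} require honesty to be optimal separately for each number of honest users. In effect, the bids are sealed but their number is announced. We keep the game, the class of mechanisms, and the strategy space of~\cite{SCW23}, and we withhold that number from the coalition. The coalition knows only its distribution, which we take to be Poisson, the standard model for a large open population~\cite{Mye98}. Under this change the answer to the question is yes.

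\subsection{Our Results and Contributions}

There are $N\sim\Poi(\lambda)$ honest users, with values drawn i.i.d.\ from a distribution $\D$. In Theorems~\ref{thm:i1}--\ref{thm:i3}, incentive compatibility is exact and the number of fake bids is unlimited. In every execution, unconfirmed bids pay nothing, confirmed bids pay at most their amount, and the miners receive at most the total payment.

\subsubsection{Efficient Allocation against Coalitions of Any Size}

\begin{mdframed}
\underline{\emph{Resampled Vickrey auction}} \hfill // $r\ge0$ is a reserve price.
\begin{itemize}
\item Confirm the $k$ highest bids among those that are at least $r$.
\item To price a confirmed bid, keep the bids ranked above it, discard the bids ranked below it, and put in their place the lower bids of a fresh sample of honest users. Charge the expected $(k+1)$-st price of this hybrid instance, with reserve $r$.
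\end{itemize}
\end{mdframed}

\begin{theorem}[Coalitions of any size]\label{thm:i1}
For all $k$, $\lambda$, $\D$, and $r$, the resampled Vickrey auction with all payments burnt satisfies Bayesian UIC, MIC, and SCP against coalitions with any number of miners and users. For $r=0$ it always confirms the $k$ highest bids.
\end{theorem}

Thus, in place of zero utility against two colluding users, we get the first-best allocation against arbitrarily many. The level of demand need not be known: the theorem also holds when $\lambda$ is itself a gamma or lognormal random variable (Section~\ref{sec:rv}). For Poisson populations it extends to matroid constraints, and to all downward-closed constraints if rebates are allowed (Section~\ref{sec:general}).

\subsubsection{Characterizing Miner Revenue}

We next ask how much of the payments can go to the miners. Call a market \emph{congested} if the best posted price, among those with expected demand at most $k$, has expected demand exactly $k$.

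\begin{theorem}[Revenue and welfare]\label{thm:i2}
For every $c\ge 1$, the resampled Vickrey auction has a miner revenue rule that preserves Bayesian UIC, MIC, and SCP against any fraction of the miners together with $c$ users, and gives the following guarantees.
\begin{enumerate}
\item In a congested market with regular $\D$, for a suitable reserve, the miners earn a $1-O(\sqrt{c/k})$ fraction of the optimal revenue of a trusted auctioneer who faces no collusion.
\item For all $\lambda$ and $\D$, for a suitable reserve, the social welfare net of burning is a $1-O(\sqrt{(c+\log k)/k})$ fraction of the first best.
\end{enumerate}
Conversely, for $100\le c\le k$ there is a congested regular market in which every TFM with these incentive properties loses an $\Omega(\sqrt{c/k})$ fraction of the optimal revenue. Resilience for all $c$ at once forces zero miner revenue.
\end{theorem}

In the worst case, then, almost all of the revenue can reach the miners exactly when $c=o(k)$. The difficulty in the construction is that expected revenue must stay \emph{exactly} constant when up to $c$ bids are added, and must not rise when more are added. We turn this into a moment problem and solve it by Lagrange interpolation. The sign of the interpolation error is what handles unlimited fake bids. The converse uses the Charlier polynomials.

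\subsubsection{Can Truthful Bidding Also Be a Dominant Strategy?}

The mechanisms of~\cite{SCW23,WSC24} are UIC \emph{ex post}, that is, even for a user who sees the other bids. We can recover this property as well.

\begin{theorem}[Ex post UIC]\label{thm:i3}
Suppose that values are at most $M$ and that expected demand equals $k$ at a price $r_0>0$. There is a TFM that satisfies ex post UIC, Bayesian MIC, and Bayesian SCP against any fraction of the miners together with $c$ users, and whose social welfare is a
\[
1-O\Bigl(\sqrt{(c+\log(kM/r_0))/k}\Bigr)
\]
fraction of the first best. Conversely, for $100\le c\le k$, every TFM with these properties loses an $\Omega(\sqrt{c/k})$ fraction in some market with $M/r_0\le2$.
\end{theorem}

We also show that ex post UIC and resilience for all $c$ force zero social welfare. So Theorem~\ref{thm:i1} could not hold with ex post UIC.

\begin{table}[ht]
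\centering\small
\caption{Exact Bayesian incentive compatibility in the MPC-assisted model with finite blocks. Fractions are worst-case, and $\widetilde\Theta$ hides logarithmic factors.}
\begin{tabular}{lll}
\toprule
& \textbf{Count known}~\cite{SCW23} & \textbf{Count hidden} (this paper)\\
\midrule
Allocation, $c\ge2$ & zero utility & first best, for all $c$ at once\\
Miner revenue & zero & $1-\Theta(\sqrt{c/k})$ of optimal\\
Welfare with ex post UIC, $c\ge2$ & zero & $1-\widetilde\Theta(\sqrt{c/k})$ of first best\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}[On the assumptions]
Some hiding is necessary. If the coalition is told $N$, then the requirement becomes that of~\cite{SCW23}, since every value of $N$ has positive probability, and both barriers return. The ideal functionality of~\cite{SCW23} reveals nothing before bids are fixed, but their protocol publishes the list of identities. Appendix~\ref{sec:hide} describes two ways to avoid this leak.

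Our guarantees are relative to a prior that is known to the mechanism. A coalition may have any number of members, but it always faces the same uncertain population of outsiders. We claim nothing for a coalition that has private information about the outsiders, such as one that knows it is the entire market. Our constants are not optimized.
\end{remark}

\subsection{Additional Related Work}

\paragraph{Transaction fee mechanisms.}
Gafni and Yaish~\cite{GY24} and Chung, Roughgarden, and Shi~\cite{CRS24} combine Bayesian UIC with resilience to the grand coalition. That notion does not stop a coalition from profiting at the expense of other users. Chen et al.~\cite{CSZZ} obtain Bayesian UIC, SCP for $c=1$, and positive revenue under a restricted strategy space. Ganesh, Thomas, and Weinberg~\cite{GTW24} prove a further revenue barrier for cryptographic TFMs. The idea of choosing a revenue rule whose expectation the coalition cannot move is due to~\cite{WSC24}, who find such a rule by linear programming. Their assumption is incomparable to ours, since they need no prior on the number of users.

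\paragraph{Collusion in auctions.}
Goldberg and Hartline~\cite{GH05} showed that ex post collusion-resistance essentially forces posted prices. Che and Kim~\cite{CK06} and Safronov~\cite{Saf18} give Bayesian collusion-proof mechanisms for a known set of agents, without our requirements that losers pay nothing and winners pay at most their bids. The telescoping of expected externalities in Section~\ref{sec:general} follows Safronov's idea.

\paragraph{Unknown numbers of bidders.}
Zeng~\cite{Zen25} showed that concealing the number of bidders deters shill bidding in single-item auctions; see also~\cite{KKR24}. For $k=1$, the auction of Theorem~\ref{thm:i1} is the truthful form of the first-price auction. For larger $k$, its prices have the form of the equilibrium bids of unit-demand bidders in sequential first-price auctions~\cite{MW00}. Donald, Paarsch, and Robert~\cite{DPR06} used Poisson demand to obtain an efficient equilibrium of a sequential auction with multi-unit bidders. What we add is that these prices charge every \emph{set} of bids its expected Vickrey payment~\cite{Vic61}, although the mechanism cannot tell which bids belong together.

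\section{Model and Definitions}

\paragraph{Notation.}
We write $\N=\{0,1,2,\dots\}$, $x^+=\max(x,0)$, and $\ff{s}{j}=s(s-1)\cdots(s-j+1)$. If $S\sim\Poi(m)$, then $\Pr[S+j=s]=m^{-j}\ff{s}{j}\Pr[S=s]$, and therefore
\begin{equation}\label{eq:shift}
\E[f(S+j)]=m^{-j}\,\E\bigl[\ff{S}{j}f(S)\bigr].
\end{equation}

\subsection{The MPC-Assisted Model with a Hidden Count}

As in~\cite{SCW23}, an ideal functionality receives a finite list of non-negative bids and applies three possibly randomized rules. The \emph{allocation rule} confirms at most $k$ bids. The \emph{payment rule} charges each confirmed bid between zero and its amount, and charges the other bids nothing. The \emph{miner revenue rule} gives the miners between zero and the total payment, and the rest is burnt. The rules ignore identities. (A mechanism that breaks ties by identity fits this model if identities are drawn i.i.d.)

There are $N$ honest users, who bid their values. The values are i.i.d.\ from an atomless distribution $\D$ with finite mean. Unless stated otherwise, $N\sim\Poi(\lambda)$. Let $P$ be the list of honest bids, let $N(t)$ be the number of them that are at least $t$, and let $\Lambda(t)=\E[N(t)]$.

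\paragraph{Strategy space and utility.}
A coalition consists of a fraction $\rho'$ of the miners and a finite set of users with arbitrary values $\bv$. These users are in addition to the $N$ honest ones. Without seeing $P$ or $N$, the coalition submits any finite list of bids. Each bid either carries the transaction of a distinct member or is fake and has true value zero. The coalition's utility is the true value of its confirmed bids, minus their payments, plus $\rho'$ times the miner revenue. Honest behavior is to submit exactly $\bv$.

\subsection{Defining Incentive Compatibility}

\begin{definition}
A TFM is \emph{$(\rho,c)$-incentive compatible} (IC) if honest behavior maximizes the expected utility of every coalition with a fraction $\rho'\in[0,\rho]$ of the miners and at most $c$ users. The expectation is over $P$, including its length, and over the coins of the TFM. We write $c=\infty$ if this holds for every $c$. A TFM is \emph{ex post UIC} if honest behavior is optimal for a single user against every fixed list of other bids.
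\end{definition}

For $c\ge1$, this covers Bayesian UIC, MIC, and SCP, as well as coalitions of users alone. All of our mechanisms work for $\rho=1$. Our impossibility results hold for every $\rho>0$, and use the IC condition only for the two fractions $\rho$ and $\rho/2$.

\paragraph{Benchmarks.}
The \emph{social welfare} is the expected total utility of the users and miners when all are honest, so burnt payments count as a loss. The first best $\OPT$ is the expected sum of the $k$ highest values in $P$. For every $r\ge0$,
\begin{equation}\label{eq:opt}
\OPT=\int_0^\infty\E[\min(N(t),k)]\,dt\le rk+\int_r^\infty\Lambda(t)\,dt .
\end{equation}
Let $\Pi(y)=\max\{ry:\Lambda(r)=y\}$ for $0<y\le\lambda$, and $\Pi(0)=0$. We call $\D$ \emph{regular} if $\Pi$ is concave. Let $\REV=\max_{y\le\min(k,\lambda)}\Pi(y)$. The market is \emph{congested} if this maximum is attained at $y=k$.

By~\eqref{eq:shift} with $j=1$, the expected total of any per-user quantity equals $\lambda$ times its expectation for one user with value drawn from $\D$ who faces $P$. We use this several times, starting with the following standard bound.

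\begin{fact}\label{fact:rev}
If $\D$ is regular, the expected total payment of any Bayesian UIC mechanism is at most $\REV$.
\end{fact}
\begin{proof}
By Myerson's lemma~\cite{Mye81}, a user's interim allocation and payment are those of a random posted price $\tau\in[0,\infty]$. The expected number of confirmed bids is $\E[\Lambda(\tau)]\le k$. The expected total payment is at most $\E[\Pi(\Lambda(\tau))]\le\Pi(\E[\Lambda(\tau)])\le\REV$.
\end{proof}

\section{Feasibility for Coalitions of Arbitrary Size}

\subsection{The Resampled Vickrey Auction}\label{sec:rv}

We need only the following property of the honest population.

\begin{definition}
The population is \emph{decomposable} if for all $0\le t\le b$ there is an $\N$-valued random variable $X_{t,b}$, independent of $N(b)$, such that $N(b)+X_{t,b}$ has the same distribution as $N(t)$.
\end{definition}

The law of $X_{t,b}$ is determined by a ratio of generating functions, and it depends continuously on $t$. A Poisson population is decomposable, with $X_{t,b}\sim\Poi(\Lambda(t)-\Lambda(b))$.

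More generally, let $N\sim\Poi(\lambda)$ with a random rate $\lambda$ that is \emph{self-decomposable}. This means that for each $\alpha\in[0,1]$, $\lambda$ is distributed as $\alpha\lambda+\lambda_\alpha$ for some independent $\lambda_\alpha\ge0$. Gamma and lognormal variables have this property~\cite{Tho77,SvH79}. Write $q(t)=\Pr_{v\sim\D}[v\ge t]$ and take $\alpha=q(b)/q(t)$. Then $X_{t,b}\sim\Poi(q(t)\lambda_\alpha)$ witnesses decomposability. (If $q(t)=0$, take $X_{t,b}=0$.)

\begin{mdframed}
\begin{center}\textbf{Resampled Vickrey Auction}\end{center}
\textbf{Parameters:} the block size $k$, a reserve $r\ge0$, and a decomposable population.
\begin{itemize}
\item \emph{Allocation rule.} Sort the bids that are at least $r$ in decreasing order, breaking ties at random. Confirm the first $k$, or all of them if there are fewer.
\item \emph{Payment rule.} A confirmed bid $b$ of rank $\ell$ pays
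\[
p_\ell(b)=b-\int_r^b\Pr[X_{t,b}\le k-\ell]\,dt .
\]
\item \emph{Miner revenue rule.} The miners get nothing. (Section~\ref{sec:rev} changes this rule.)
\end{itemize}
\end{mdframed}

Clearly $r\le p_\ell(b)\le b$. In the Poisson case, $p_\ell(b)=r+\int_r^b\Pr[X_{t,b}\ge k-\ell+1]\,dt$. This is the expected $(k-\ell+1)$-st highest of a fresh sample of honest bids in $[r,b)$, padded with copies of $r$, as described in the introduction.

\paragraph{Proof intuition.}
A coalition is a bidder who demands several units. Vickrey's auction is truthful for such a bidder if its prices are computed from the outsiders' bids alone. Our mechanism does not know who the outsiders are, but it does not need to. The bids above $b$ matter only through the number of slots they take, whoever owns them. The bids below $b$ are replaced by a sample that is distributed like the outsiders' bids.

\medskip
Let $x_j(t)=\Pr[N(t)\le k-j]$. This is non-decreasing in $t$ and non-increasing in $j$. Let $n_\bv(t)$ be the number of entries of $\bv$ that exceed $t$.

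\begin{lemma}\label{lem:users}
Consider a coalition whose users have values $\bv$. Under any strategy, the expected true value of its confirmed bids minus its expected payment is at most
\[
U^*(\bv)=\int_r^\infty\sum_{j=1}^{n_\bv(t)}x_j(t)\,dt .
\]
Honest behavior attains $U^*(\bv)$.
\end{lemma}
\begin{proof}
Bids below $r$ have no effect. Let $b_1\ge\dots\ge b_J\ge r$ be the coalition's other bids, and condition on the order in which ties among them are broken. Let $y_j$ be the true value of the $j$-th bid. Ties with honest bids have probability zero.

The $j$-th bid has rank $j+N(b_j)$, so it is confirmed with probability $x_j(b_j)$. Its expected payment is
\begin{align*}
&b_jx_j(b_j)-\int_r^{b_j}\Pr\bigl[N(b_j)\le k-j\text{ and }X_{t,b_j}\le k-j-N(b_j)\bigr]\,dt\\
&\qquad=b_jx_j(b_j)-\int_r^{b_j}x_j(t)\,dt .
\end{align*}
Here the second event implies the first because $X_{t,b_j}\ge0$, and the second event has probability $x_j(t)$ by decomposability. The bid therefore contributes
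\[
(y_j-b_j)\,x_j(b_j)+\int_r^{b_j}x_j(t)\,dt\le\int_r^{\max(r,y_j)}x_j(t)\,dt .
\]
The inequality holds because $x_j$ is non-negative and non-decreasing, and it is an equality if $b_j=y_j$. Summing over $j$ gives at most
\[
\int_r^\infty\sum_{j:\,y_j>t}x_j(t)\,dt .
\]
At most $n_\bv(t)$ indices have $y_j>t$, and $x_j(t)$ is non-increasing in $j$. So this is at most $U^*(\bv)$. Under honest behavior $y_j=b_j$ and these indices are exactly $1,\dots,n_\bv(t)$, so equality holds throughout.
\end{proof}

\begin{theorem}\label{thm:rv}
For every decomposable population, every $k\ge1$, and every $r\ge0$, the resampled Vickrey auction is $(1,\infty)$-IC.
\end{theorem}
\begin{proof}
The miner revenue is zero, so this is Lemma~\ref{lem:users}. A coalition of miners alone is the case of empty $\bv$.
\end{proof}

This proves Theorem~\ref{thm:i1}. From now on the population is Poisson with a fixed rate $\lambda$.

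\subsection{Extension to General Feasibility Constraints}\label{sec:general}

In this subsection only, each transaction also has a verifiable descriptor, such as its use of several resources. The honest pairs of value and descriptor are i.i.d., and fake bids may have any descriptors. A downward-closed constraint on descriptors says which sets fit in a block. Let $W(B)$ be the largest total bid amount of a feasible subset of $B$.

Sort the bids in decreasing order. Let $B_i$ be the set of bids before bid $i$, and let $P'_{<b}$ be the bids below $b$ in a fresh copy of $P$. Define
\[
\sigma_i=\E\bigl[W(B_i\cup\{i\}\cup P'_{<b_i})-W(B_i\cup P'_{<b_i})\bigr]\ge0 .
\]
The mechanism confirms a feasible set of maximum total bid. It charges bid $i$ the amount $b_i\chi_i-\sigma_i$, where $\chi_i$ indicates that $i$ is confirmed, and it pays the miners nothing.

\begin{theorem}
This mechanism is $(1,\infty)$-IC. A truthful user never has negative utility, and its expected payment equals its expected VCG payment. If the constraint is a matroid and the greedy solution is confirmed, then every payment lies in $[0,b_i\chi_i]$.
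\end{theorem}
\begin{proof}
Let $C_j$ consist of the coalition's first $j$ bids in sorted order, out of $J$ in total. The parts of a Poisson sample above and below a threshold are independent, so $P_{>b}\cup P'_{<b}$ is distributed as $P$. Hence the $j$-th bid has
\[
\E[\sigma]=\E[W(C_j\cup P)-W(C_{j-1}\cup P)] .
\]
These terms sum to $\E[W(C_J\cup P)-W(P)]$. The confirmed bids of the coalition total $W(C_J\cup P)$ minus the value of the confirmed honest bids. So the coalition's expected utility is
\[
\E[\text{true value of all confirmed bids}]-\E[W(P)] .
\]
The confirmed real transactions form a feasible set, so honest behavior maximizes this quantity.

A truthful user has utility $\sigma_i\ge0$. Its expectation is $\E[W(\{i\}\cup P)-W(P)]$, as in VCG.

For a matroid, if greedy rejects $i$, then $B_i$ spans $i$. Adding $i$ then changes no greedy solution that begins with $B_i$, and so $\sigma_i=0$. In all cases $\sigma_i\le b_i$, by downward closure.
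\end{proof}

Outside matroids, a payment may be negative. The mechanism then has no deficit in expectation, but it is not a TFM in the strict sense of Section~2.

\section{Achieving Near-Optimal Miner Revenue}\label{sec:rev}

Fix a reserve $r$ and let $m=\Lambda(r)$. Call a bid a \emph{candidate} if it is at least $r$. The number of honest candidates is $S\sim\Poi(m)$, and we write $\pi(s)=\Pr[S=s]$.

\begin{definition}
A function $\varphi:\N\to\mathbb R$ is \emph{$d$-flat at level $T$} if $\E[\varphi(S+j)]=T$ for $0\le j<d$, and $\E[\varphi(S+j)]\le T$ for all $j\ge d$.
\end{definition}

\begin{lemma}\label{lem:reduce}
Let $d>c$, and let $\varphi$ be $d$-flat at level $T$ with $0\le\varphi(s)\le\min(s,k)$ for all $s$. Run the resampled Vickrey auction, and pay the miners $r\varphi(s)$ when there are $s$ candidates. This TFM is $(1,c)$-IC and has expected miner revenue $rT$.
\end{lemma}
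\begin{proof}
There are $\min(s,k)$ confirmed bids and each pays at least $r$, so the payments cover the revenue. An honest coalition submits at most $c<d$ candidates, so the expected revenue is $rT$. Under any strategy it is at most $rT$. By Lemma~\ref{lem:users}, honest behavior also maximizes the rest of the coalition's utility.
\end{proof}

\paragraph{Warmup.}
Let $d\le m$ be positive and even, and put $\varphi(s)=\frac12\bigl(1-(-1)^s\ff{d}{s}/m^s\bigr)$. Then $\varphi(0)=0$ and $0\le\varphi\le1$. By~\eqref{eq:shift},
\[
\E[\varphi(S+j)]=\frac12-\frac{e^{-m}}{2m^j}\sum_s(-1)^s\binom ds\ff{s}{j} .
\]
The sum is $d!$ for $j=d$ and zero otherwise. So the miners can earn $r/2$, even when $k=1$. To earn nearly $rm$, we start from the function $\min(s,T)$ with $T$ slightly below $m$. This function is almost flat, and we make it exactly flat by a small correction near $s=m$.

\subsection{A Flattening Lemma}

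Let $d\ge2$ be even and suppose that $m\ge400d$. Define
\[
w=\bigl\lceil\sqrt{m/d}\,\bigr\rceil,\qquad A=13dw,\qquad I=\N\cap\bigl(m-\tfrac{dw}2,\;m+\tfrac{dw}2\bigr].
\]
The window $I$ consists of $dw$ consecutive integers. We have $20\le w\le1.05\sqrt{m/d}$, and hence
\begin{equation}\label{eq:params}
dw\le1.05\sqrt{md}\le0.06m,\qquad A\le14\sqrt{md}\le0.7m .
\end{equation}

\begin{lemma}[Flattening]\label{lem:flat}
Suppose that $\psi:\N\to\mathbb R$ vanishes on $I$ and satisfies $0\le\psi(s)\le He^{(|s-m|-A)/w}$ for all $s$. Then there is a function $\kappa$, supported on $I$ and with $|\kappa|\le He^{-d}$, such that $\kappa-\psi$ is $d$-flat at level $0$.
\end{lemma}

We need a fact about divided differences, which we write as $f[y_0,\dots,y_d]$.

\begin{fact}\label{fact:dd}
Let $f(y)=\ff{y}{j}$. For distinct $y_0,\dots,y_d\in\N$, the number $f[y_0,\dots,y_d]$ is non-negative, and it is zero if $j<d$.
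\end{fact}
\begin{proof}
The case $j<d$ is standard. For $j\ge d$, order the points increasingly and induct on $y_d-y_0$. If they are consecutive, the value is $\binom jd\ff{y_0}{j-d}\ge0$. Otherwise, pick an integer $z\in(y_0,y_d)$ that is not among them. The recursion for divided differences gives
\[
(y_d-y_0)f[y_0,\dots,y_d]=(z-y_0)f[y_0,\dots,y_{d-1},z]+(y_d-z)f[y_1,\dots,y_d,z].
\]
Both point sets on the right have a smaller span.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Split $I$ into its $w$ residue classes modulo $w$, each with $d$ points. For $a\in I$, let $L_a$ be the polynomial of degree $d-1$ that is $1$ at $a$ and $0$ at the other points of the class of $a$. Define
\[
\kappa(a)=\frac1{w\,\pi(a)}\sum_{s\notin I}\pi(s)\psi(s)L_a(s)\qquad(a\in I).
\]
All series below converge absolutely, since $\pi$ decays faster than any exponential.

\paragraph{Flatness.}
Let $f(s)=\ff{s}{j}$. By~\eqref{eq:shift} and the definition of $\kappa$,
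\[
m^j\,\E[(\psi-\kappa)(S+j)]=\sum_{s\notin I}\pi(s)\psi(s)\cdot\frac1w\sum_{\text{classes }K}\Bigl(f(s)-\sum_{a\in K}L_a(s)f(a)\Bigr).
\]
For $K=\{a_1,\dots,a_d\}$, the term in parentheses is the error of Lagrange interpolation, which equals
\[
f[a_1,\dots,a_d,s]\cdot\prod_{i=1}^d(s-a_i).
\]
The product is positive, because $d$ is even and $s$ lies on one side of all the $a_i$. By Fact~\ref{fact:dd}, the error is non-negative, and it is zero for $j<d$. Since $\psi\ge0$, the function $\kappa-\psi$ is $d$-flat at level $0$.

\paragraph{Size.}
We combine three estimates. First, let $a$ be the $i$-th point of its class, and let $x=|s-m|+dw/2$. Every point of $I$ is within distance $x$ of $s$. Using $\binom{d-1}{i-1}\le2^{d-1}$,
\[
|L_a(s)|\le\frac{x^{d-1}}{w^{d-1}(i-1)!\,(d-i)!}\le\frac{(2x/w)^{d-1}}{(d-1)!}\le e^{2x/w}=e^{d+2|s-m|/w}.
\]
Second, the bounds $a!\le e\sqrt a\,(a/e)^a$ and $\ln(a/m)\le a/m-1$ give
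\[
\pi(a)\ge\frac{e^{-(a-m)^2/m}}{e\sqrt a}.
\]
For $a\in I$, \eqref{eq:params} gives $(a-m)^2/m\le d/2$ and $a\le1.03m\le1.03w^2d$. Hence $1/(w\pi(a))\le3\sqrt d\,e^{d/2}$.

Third, $\E[e^{\beta(S-m)}]=e^{m(e^\beta-1-\beta)}\le e^{m\beta^2}$ for $|\beta|\le1$. Taking $\beta=\pm3/w$ gives $\E[e^{3|S-m|/w}]\le2e^{9d}$.

Since $A/w=13d$, we conclude that
\[
|\kappa(a)|\le3\sqrt d\,e^{d/2}\cdot He^{-13d}\cdot e^d\cdot2e^{9d}=6\sqrt d\,e^{-5d/2}H\le He^{-d}.\qedhere
\]
\end{proof}

\subsection{The Miner Revenue Rule}

\begin{theorem}\label{thm:rev}
Let $c\ge1$ and let $r$ satisfy $m=\Lambda(r)\le k$. The resampled Vickrey auction with reserve $r$ has a miner revenue rule under which it is $(1,c)$-IC and the expected miner revenue is at least
\[
r\bigl(m-20\sqrt{(c+2)m}\bigr).
\]
\end{theorem}
\begin{proof}
Let $d\le c+2$ be the least even integer greater than $c$. If $m<400d$, the bound is not positive, and we pay the miners nothing.

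Otherwise let $T=m-A$ and $\psi(s)=(T-s)^+$. Since $x\le we^{x/w}$ for all real $x$, Lemma~\ref{lem:flat} applies with $H=w$. It gives a function $\kappa$ supported on $I$ with $|\kappa|\le w$. Then
\[
\varphi(s)=T-\psi(s)+\kappa(s)=\min(s,T)+\kappa(s)
\]
is $d$-flat at level $T$.

It remains to check that $0\le\varphi(s)\le\min(s,k)$. Outside $I$ this holds because $0\le T\le k$. For $s\in I$, \eqref{eq:params} gives
\[
0\le T-w\le\varphi(s)\le T+w\le m-dw/2\le\min(s,k).
\]
Lemma~\ref{lem:reduce} now gives revenue $rT\ge r(m-14\sqrt{md})$.
\end{proof}

Users who collude without miners are unaffected by the revenue rule. So the mechanism still resists such coalitions of any size.

\begin{corollary}\label{cor:rev}
For suitable reserves, the mechanism of Theorem~\ref{thm:rev} achieves:
\begin{enumerate}
\item miner revenue at least $\bigl(1-20\sqrt{(c+2)/k}\bigr)\REV$, if the market is congested;
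\item social welfare at least $\bigl(1-O(\sqrt{(c+\log k)/k})\bigr)\OPT$, for all $\lambda$ and $\D$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, take $r$ with $\Lambda(r)=k$ and $rk=\REV$.

For the second, let $m_0=k-\sqrt{k\ln k}$. If $\lambda\le m_0$, take $r=0$. Otherwise take $r$ with $\Lambda(r)=m_0$. In both cases the miner revenue is at least $rk\bigl(1-O(\sqrt{(c+\log k)/k})\bigr)$.

By Lemma~\ref{lem:users}, a user with value $v\ge r$ has expected utility $\int_r^vx_1(t)\,dt$. So the users' total utility is $\int_r^\infty\Lambda(t)x_1(t)\,dt$. For $t\ge r$, the Poisson tail bound gives
\[
1-x_1(t)\le\Pr[\Poi(m_0)\ge k]\le e^{-(k-m_0)^2/(2k)}=k^{-1/2}.
\]
Add the two contributions and compare with~\eqref{eq:opt}.
\end{proof}

Together with Fact~\ref{fact:rev}, this proves the positive part of Theorem~\ref{thm:i2}.

\section{Feasibility of Ex Post UIC}

We now post a price and apply the flattening lemma to the confirmation probability as well. Suppose that values are at most $M$, and that $\Lambda(r_0)=k$ for some $r_0>0$. Let $d$ be the least even integer with
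\[
d\ge\max\{c+1,\ \ln k,\ \ln(2M/r_0)\},
\]
and suppose that $k\ge900d$. Set $m=k-14\sqrt{kd}$, which is at least $400d$, and choose $r>r_0$ with $\Lambda(r)=m$. Let $T=m-A$ and $\delta=e^{-d}$. Then $m+A\le k$, $m\delta\le1$, and $2\delta M\le r$.

Apply Lemma~\ref{lem:flat} to
\[
\psi_1(s)=\one[s>k]\quad(H=1),\qquad\psi_2(s)=(T-s)^++T\cdot\one[s>k]\quad(H=m).
\]
This gives $\kappa_1$ and $\kappa_2$ with $|\kappa_1|\le\delta$ and $|\kappa_2|\le1$. Define
\[
f=(1-\delta)(1-\psi_1+\kappa_1),\qquad g=(1-2\delta)(T-\psi_2+\kappa_2).
\]
These functions are $d$-flat at levels $1-\delta$ and $(1-2\delta)T$, respectively. Both vanish for $s>k$. For $s\le k$ we have $1-2\delta\le f(s)\le1$. As in the proof of Theorem~\ref{thm:rev}, we also have $0\le\min(s,T)+\kappa_2(s)\le s$, and so $0\le g(s)\le sf(s)$.

\begin{mdframed}
\begin{center}\textbf{Flattened Posted Price Auction}\end{center}
Let $s$ be the number of candidates, that is, of bids that are at least $r$.
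\begin{itemize}
\item \emph{Allocation rule.} With probability $f(s)$, confirm all candidates. Otherwise confirm none.
\item \emph{Payment rule.} Each confirmed bid pays $r$.
\item \emph{Miner revenue rule.} If the candidates are confirmed, pay the miners $r\,g(s)/f(s)$. Otherwise pay them nothing.
\end{itemize}
\end{mdframed}

At most $k$ bids are confirmed, and the revenue never exceeds the total payment.

\begin{theorem}\label{thm:expost}
The flattened posted price auction is $(1,c)$-IC, and it is ex post UIC for values at most $M$. Its social welfare is at least $(1-30\sqrt{d/k})\,\OPT$.
\end{theorem}
\begin{proof}
We check the three claims in turn.

\paragraph{Ex post UIC.}
Suppose that the other bids contain $s$ candidates, and that the user has value $v\le M$. If $v<r$, or if the user's real bid is not a candidate, its utility is at most $0$. Honest behavior never gives less than $0$. So let $v\ge r$ and let the real bid be a candidate.

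Without fake candidates, the user gets the honest utility $f(s+1)(v-r)$. With $J\ge1$ fake candidates, it gets $f(s+1+J)(v-r-Jr)$. This is zero if $s+1+J>k$. Otherwise it is at most $(v-2r)^+$, while the honest utility is at least
\[
(1-2\delta)(v-r)\ge(v-r-2\delta M)^+\ge(v-2r)^+ .
\]

\paragraph{$(1,c)$-IC.}
Suppose that the coalition submits $J$ candidates with total true value $Y$. Its expected utility is
\[
\E[f(S+J)]\,(Y-Jr)+\rho'r\,\E[g(S+J)].
\]
We have $Y-Jr\le\sum_i(v_i-r)^+$. By flatness, the utility is at most
\[
(1-\delta)\sum_i(v_i-r)^++\rho'r(1-2\delta)T .
\]
Honest behavior has $J\le c<d$ and attains this bound.

\paragraph{Social welfare.}
The users get $(1-\delta)\int_r^\infty\Lambda(t)\,dt$ in total. The miners get $(1-2\delta)rT$, where $T\ge k-28\sqrt{kd}$ and $\delta\le1/k$. Now compare with~\eqref{eq:opt}.
\end{proof}

This proves the positive part of Theorem~\ref{thm:i3}, whose bound is vacuous when $k<900d$.

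\section{Bounds on Miner Revenue and Social Welfare}

Fix a TFM that is $(\rho,c)$-IC for some $\rho>0$. Let $\mu_n$ be its expected miner revenue on $n$ i.i.d.\ bids from $\D$, and let $\bar\mu=\E[\mu_N]$.

\subsection{Proof Roadmap}

We first show that $c$ extra bids cannot change the expected revenue. By~\eqref{eq:shift}, this means that the revenue is unchanged when the law of $N$ is reweighted by any polynomial of degree $c$. We then choose a non-negative polynomial that moves the mean of $N$ down by about $\sqrt{c\lambda}$, where there are fewer users to pay.

\subsection{Detailed Proof}

Suppose that the bids $\bv$ are submitted alongside $P$. Let $R(\bv)$ be the expected miner revenue. Let $\xi_i(\bv)$ be the probability that the $i$-th of these bids is confirmed, and let $u_i(\bv)$ be its expected utility if its true value is $v_i$. Write $U(\bv)=\sum_iu_i(\bv)$.

\begin{lemma}\label{lem:const}
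We have $R(\bv)=\bar\mu$ for every $\bv$ of length at most $c$. Consequently, $\E[\mu_NQ(N)]=\bar\mu\,\E[Q(N)]$ for every polynomial $Q$ of degree at most $c$.
\end{lemma}
\begin{proof}
Fix a length $j\le c$ and a fraction $\rho'\in\{\rho,\rho/2\}$. Each report of length $j$ gives the coalition a utility that is affine in its true values $\bv$. By IC, $U+\rho'R$ is the maximum of these affine functions. So it is convex and Lipschitz, with subgradient $\xi(\bv)$ at $\bv$. Therefore
\[
U(\bv)+\rho'R(\bv)-U(\mathbf0)-\rho'R(\mathbf0)=\int_0^1\langle\bv,\xi(\tau\bv)\rangle\,d\tau .
\]
The right side does not depend on $\rho'$, so $R(\bv)=R(\mathbf0)$.

Zero bids pay nothing. The miners can inject $j$ of them, so $R(\mathbf0)\le\bar\mu$. A coalition whose $j$ users have value zero can withhold their bids, so $R(\mathbf0)\ge\bar\mu$. This proves the first claim.

Averaging over $\bv\sim\D^j$ gives $\E[\mu_{N+j}]=\bar\mu$. By~\eqref{eq:shift}, this is the second claim for $Q(n)=\ff{n}{j}$. These polynomials span all polynomials of degree at most $c$.
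\end{proof}

\begin{lemma}\label{lem:poly}
For every integer $h\ge1$ and real $z\neq0$, there is a polynomial $Q_z\ge0$ of degree $2h$ with $\E[Q_z(N)]=1$ and
\[
\E[NQ_z(N)]=\theta\lambda+(1-\theta)(\sqrt\lambda+z)^2,\qquad\text{where }\theta=\frac{z^{2h}/h!}{\sum_{n=0}^hz^{2n}/n!}.
\]
If $z^2=h$, then $\theta\le1/2$.
\end{lemma}
\begin{proof}
Define the Charlier polynomials $e_n$, of degree $n$, by
\[
G(y,s)=e^{-y\sqrt\lambda}\bigl(1+y/\sqrt\lambda\bigr)^s=\sum_{n\ge0}e_n(s)\frac{y^n}{\sqrt{n!}} .
\]
Since $\E[G(y,N)G(y',N)]=e^{yy'}$, they are orthonormal for $\Poi(\lambda)$. Since $G(y,s+1)=(1+y/\sqrt\lambda)G(y,s)$, they satisfy $e_n(s+1)=e_n(s)+\sqrt{n/\lambda}\,e_{n-1}(s)$.

Let $q=\sum_{n=0}^hq_ne_n$ with $q_n=z^n/\sqrt{n!}$. For $n<h$ we have $\sqrt{n+1}\,q_{n+1}=zq_n$. By~\eqref{eq:shift} and orthonormality,
\[
\E[Nq(N)^2]=\lambda\,\E[q(N+1)^2]=\lambda q_h^2+(\sqrt\lambda+z)^2\sum_{n<h}q_n^2 .
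\]
Take $Q_z=q^2/\sum_nq_n^2$. If $z^2=h$, then $q_{h-1}^2=q_h^2$, and so $\theta\le1/2$.
\end{proof}

\begin{theorem}[Limit on miner revenue]\label{thm:lbrev}
Let $h=\lfloor c/2\rfloor\ge1$, and let $\E[\D]$ be the mean value. For every block size,
\[
\bar\mu\le\E[\D]\cdot\frac{\lambda^{h+1}}{h!},\qquad\text{and}\qquad\bar\mu\le\E[\D]\cdot\Bigl(\lambda-\tfrac12\sqrt{\lambda h}\Bigr)\quad\text{if }h\le\lambda .
\]
In particular, a $(\rho,\infty)$-IC mechanism has zero miner revenue.
\end{theorem}
\begin{proof}
The revenue is at most the sum of the bids, so $\mu_n\le n\,\E[\D]$. By Lemma~\ref{lem:const},
\[
\bar\mu=\E[\mu_NQ_z(N)]\le\E[\D]\cdot\E[NQ_z(N)].
\]
For $z=-\sqrt\lambda$, the last factor is $\theta\lambda\le\lambda^{h+1}/h!$. For $z=-\sqrt h$ and $h\le\lambda$, it is
\begin{equation}\label{eq:low}
\lambda-(1-\theta)\bigl(2\sqrt{\lambda h}-h\bigr)\le\lambda-\tfrac12\sqrt{\lambda h}.
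\end{equation}
Both bounds follow.
\end{proof}

\begin{theorem}[Limit on social welfare under ex post UIC]\label{thm:lbsw}
Suppose also that $\D$ is supported on $[0,1]$ and that the TFM is ex post UIC for values in $[0,1]$.
\begin{enumerate}
\item The social welfare is at most $\lambda k/c+\bar\mu$. In particular, it is zero if $c=\infty$.
\item If $\lambda=k$ and $h=\lfloor(c-1)/2\rfloor$ satisfies $1\le h\le k$, the social welfare is at most $k-\frac14\sqrt{kh}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We adapt an argument of Goldberg and Hartline~\cite{GH05}. Let $\bv\in[0,1]^j$ with $2\le j\le c$. By Lemma~\ref{lem:const}, $R$ is constant, so $U$ is convex with subgradient $\xi$. Thus
\[
U(\bv)-U(\bv_{-i},0)=\int_0^{v_i}\xi_i(\bv_{-i},t)\,dt=u_i(\bv).
\]
The second equality is Myerson's payment formula. It applies because ex post UIC makes truthful bidding optimal for user $i$ when $\bv_{-i}$ is fixed.

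A coalition can either inject or withhold a zero bid, so $U(\bv_{-i},0)=U(\bv_{-i})$. Summing over $i$ gives
\[
(j-1)U(\bv)=\sum_iU(\bv_{-i}).
\]
Let $\bar U_j$ be the mean of $U(\bv)$ for $\bv\sim\D^j$. Then $(j-1)\bar U_j=j\bar U_{j-1}$, so $\bar U_j=j\bar U_1$ for all $j\le c$. The social welfare equals $\lambda\bar U_1+\bar\mu$, and $c\bar U_1=\bar U_c\le k$. With Theorem~\ref{thm:lbrev}, this proves the first claim.

For the second claim, let $\bar u_n$ be the expected utility of one of $n$ i.i.d.\ truthful users, with $\bar u_0=0$. We have just shown that $\E[\bar u_{N+j}]=\bar U_1$ for $1\le j\le c$. By~\eqref{eq:shift},
\[
\E[N\bar u_NQ(N)]=\bar U_1\,\E[NQ(N)]\qquad\text{whenever }\deg Q\le c-1 .
\]
Take $Q=\frac12(Q_{\sqrt h}+Q_{-\sqrt h})$. By Lemma~\ref{lem:poly}, $\E[Q(N)]=1$ and $\E[NQ(N)]=\lambda+(1-\theta)h\ge\lambda$. Also $\bar U_1\ge0$, and $n\bar u_n+\mu_n\le\min(n,k)$ because values are at most $1$. Therefore
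\begin{align*}
\lambda\bar U_1+\bar\mu&\le\E[(N\bar u_N+\mu_N)\,Q(N)]\le\E[\min(N,k)\,Q(N)]\\
&\le\tfrac12k+\tfrac12\E[NQ_{-\sqrt h}(N)]\le k-\tfrac14\sqrt{kh},
\end{align*}
where the last step uses~\eqref{eq:low} with $\lambda=k$.
\end{proof}

\paragraph{Completing the proofs of Theorems~\ref{thm:i2} and~\ref{thm:i3}.}
Let $100\le c\le k$, let $\lambda=k$, and let $\D$ be uniform on $[1-1/k,1]$. This market is regular and congested, and $M/r_0\le2$ for $M=1$ and $r_0=1-1/k$. Posting the price $r_0$ shows that the optimal revenue and $\OPT$ are both at least
\[
(1-1/k)\,\E[\min(N,k)]\ge k-\tfrac12\sqrt k-1 .
\]
Here we used $\E[(k-N)^+]=\frac12\E|N-k|\le\frac12\sqrt k$. Theorems~\ref{thm:lbrev} and~\ref{thm:lbsw} put the miner revenue and the social welfare, respectively, $\Omega(\sqrt{ck})$ below this quantity. Both benchmarks are at most $k$, so the relative losses are $\Omega(\sqrt{c/k})$. \qed

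\appendix
\section{Instantiating the Hidden Count}\label{sec:hide}

The results above are stated for an ideal functionality that does not leak the number of bids. We describe two ways to approach it. The first applies to all of our mechanisms and has a small slack. The second is exact and applies to the resampled Vickrey auction with burning.

\subsection{Cover Traffic}

Suppose that there are $Z$ standing accounts, each of which has a transaction independently with probability $\lambda/Z$. In every block, each honest account submits one sealed message to the MPC protocol of~\cite{SCW23}. The message is a dummy if the account has no transaction, and the MPC discards dummies. The coalition may still add identities. The visible traffic is now independent of the number of honest bids.

If the coalition holds $a$ of the standing accounts, the number of honest bids is binomial with parameters $Z-a$ and $\lambda/Z$. A binomial law with success probability $p$ is within total variation distance $p$ of the Poisson law with the same mean~\cite{BH84}. Changing the Poisson mean by $a\lambda/Z$ adds at most $a\lambda/Z$ to the distance. So the honest bids are within distance $\eta=(a+1)\lambda/Z$ of our model.

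If values and bids are capped at $M$, every coalition's utility lies in $[-kM,2kM]$. The expected utility of each strategy therefore moves by at most $3kM\eta$, and no deviation gains more than $6kM\eta$. This slack tends to zero as $Z$ grows, with no change to the mechanism.

\subsection{A Descending Clock}

Let a public price clock fall continuously to $r$. An honest user stays silent until the clock reaches its value, and then claims a slot. The $\ell$-th claim, made at clock price $b$, is confirmed and pays $p_\ell(b)$ if $\ell\le k$. All payments are burnt. We assume a broadcast channel on which a claim cannot be censored, and cannot be overtaken by a message sent in reaction to it. The coalition sees all past claims and may adapt to them.

\begin{theorem}
For a Poisson population, honest behavior maximizes the expected utility of every coalition among all adaptive strategies.
\end{theorem}
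\begin{proof}
Let $z_1\ge\dots\ge z_k$ be the highest honest values that are at least $r$, padded with copies of $r$. Suppose that the coalition's $j$-th claim is made at clock price $\tau$ and is confirmed, so that its rank is $\ell=j+N(\tau)\le k$. Then $z_{k-j+1}$ is the $(k-\ell+1)$-st highest honest value below $\tau$, or $r$ if that is larger or there is none.

The price $\tau$ is a stopping time for the falling clock. By the strong Markov property of the Poisson process, the conditional expectation of $z_{k-j+1}$, given the history at $\tau$, is $p_\ell(\tau)$. So if the coalition obtains a random number $J$ of slots, its expected payment is $\E\bigl[\sum_{j\le J}z_{k-j+1}\bigr]$.

Let $v_1\ge v_2\ge\cdots$ be its values, padded with zeros. Its expected utility is at most
\[
\E\Bigl[\sum_{j\le J}(v_j-z_{k-j+1})\Bigr]\le\E\Bigl[\sum_{j=1}^k(v_j-z_{k-j+1})^+\Bigr].
\]
Under honest behavior, the $j$-th member is confirmed when $v_j>z_{k-j+1}$ and is not confirmed when $v_j<z_{k-j+1}$. So honest behavior attains this bound.
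\end{proof}

\end{document}
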